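\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
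\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\InPrd}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Analyticity and strict positivity of densities\\ for the $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-dimensional distributions of the dynamical $\Phi^4_3$ model are known to be absolutely continuous. We prove that their densities are smooth, and in fact extend to entire functions, and that they are positive at every point. At fixed times the characteristic function decays at least like $\exp(-c|\theta|^{4/3})$ and the density is at least $\exp(-C(1+|y|)^4)$. The bounds hold for every mass and are uniform in the initial condition and in the volume. They therefore apply to the $\Phi^4_3$ measure on a torus, where both exponents are optimal, and to all of its infinite-volume limits.
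\end{abstract}

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction}

This paper is about the densities of the dynamical $\Phi^4_3$ model on the torus $\T_\ell=(\R/\ell\mathbb Z)^3$:
\begin{equation}\label{E:Phi}
\begin{cases}
(\partial_t-\Delta)u=-u^3+\infty\cdot u+\xi, & t>0,\ x\in\T_\ell,\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
Here $\xi$ is space-time white noise. The initial condition belongs to a H\"older--Besov space $\cC^\alpha$ with $\alpha>-2/3$; it may be random, provided that it is independent of $\xi$.

The solution is a random distribution. To define it, fix a smooth radial probability density $\varrho$ supported in the unit ball of $\R^3$, put $\varrho_\eps=\eps^{-3}\varrho(\cdot/\eps)$, and let $\xi_\eps=\varrho_\eps*\xi$, the convolution being in space. Then $u$ is the limit as $\eps\to0$ of the solutions to
\begin{equation}\label{E:PhiEps}
(\partial_t-\Delta)u_\eps=-u_\eps^3+C_\eps u_\eps+\xi_\eps,\qquad u_\eps(0,\cdot)=\varrho_\eps*u_0,
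\end{equation}
where
\[
C_\eps=3A_1\eps^{-1}-9A_2\log(1/\eps)+m .
\]
The constants $A_1,A_2$ are those of \eqref{E:ab} below, and $m\in\R$ is arbitrary. A positive coupling constant in front of the cube can be absorbed into $m$ and $\ell$ by scaling. The invariant probability measure $\mu_\ell$ of \eqref{E:Phi} is the \emph{$\Phi^4_3$ measure} of Euclidean quantum field theory; see \cite{HMat,HM,HSch,MW}.

Since $u$ has no point values, its finite-dimensional distributions are the laws of the vectors
\begin{equation}\label{E:F}
F=\int\InPrd{u(t),f(t)}\nu(\ud t)\in\R^n,\qquad f=(f_1,\dots,f_n).
\end{equation}
We treat observations at fixed times and space-time averages together.

\begin{assumption}\label{A:f}
The measure $\nu$ and the number $D$ are of one of the following two types:
\begin{enumerate}[(i)]
\item $\nu$ is a finite sum of unit Dirac masses at distinct positive times, and $D=3$;
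\item $\nu$ is Lebesgue measure on a compact subinterval of $(0,\infty)$, and $D=5$.
\end{enumerate}
The functions $f_1,\dots,f_n$ belong to $L^1(\nu;B^s_{1,1}(\T_\ell))$ for some $s\in(1/2,1)$, and they are linearly independent in $L^1(\nu\otimes\ud x)$.
\end{assumption}

Thus $D$ is the parabolic dimension of the set on which $u$ is observed. We call a constant \emph{uniform} if it does not depend on $u_0$ and, when $f$ is a fixed function with bounded spatial support in $\R^3$, does not depend on $\ell$ for $\ell$ large.

Gassiat and Labb\'e \cite{GL} proved that space-time averages of $u$ have a density. We ask whether the densities of the $\Phi^4_3$ model are smooth and whether they can vanish.

\subsection{Regularity of density}

\begin{theorem}\label{T:Reg}
Under Assumption \ref{A:f}, the following statements hold.
\begin{enumerate}[(a)]
\item There are uniform constants $c,C>0$ such that
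\begin{equation}\label{E:Decay}
\big|\E\, e^{\ii\theta\cdot F}\big|\le C\exp\big(-c|\theta|^{1+1/D}\big)\qquad\text{for all }\theta\in\R^n.
\end{equation}
Consequently $F$ has a density $p$ which extends to an entire function on $\bbC^n$, and
\begin{equation}\label{E:Entire}
|p(y+\ii y')|\le C\exp\big(C|y'|^{D+1}\big)\qquad\text{for all }y,y'\in\R^n.
\end{equation}
\item Let $\cO\subset(0,\infty)\times\T_\ell$ be an open set on which $f_1,\dots,f_n$ are still linearly independent. Let $\mathcal G$ be generated by the variables $\int\InPrd{u(t),g(t)}\nu(\ud t)$, where $g\in L^1(\nu;B^s_{1,1})$ vanishes on $\cO$. Then almost surely the conditional law of $F$ given $\mathcal G$ has a density which extends to an entire function.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{SS:Reg}.

\begin{example}
(1) The indicator function of a box belongs to $B^s_{1,1}$ for every $s<1$. Hence the averages of $u$ over finitely many disjoint boxes, observed at finitely many times, have an entire joint density. The exponent in \eqref{E:Decay} is $4/3$.\\
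(2) Space-time test functions, the setting of \cite{GL}, fall under case (ii). The exponent is then $6/5$.
\end{example}

We now describe the earlier work and the obstacles. Malliavin calculus for singular stochastic PDEs was developed by Cannizzaro, Friz and Gassiat \cite{CFG} for the generalized parabolic Anderson model, by Gassiat and Labb\'e \cite{GL} for \eqref{E:Phi}, and by Sch\"onbauer \cite{Sch} for a general class of equations. These works establish absolute continuity. To our knowledge, no smoothness result for the densities of \eqref{E:Phi} has appeared.

The first obstacle is integrability. The classical criterion for a smooth density needs all moments of all Malliavin derivatives, whereas the general pathwise theory bounds the linearized equation only by the exponential of a high power of the size of the noise. Chen and Huang \cite[Section 1.1]{CH} single out the lack of moments as the reason why smoothness looks hard in the pathwise framework. Moment bounds for the linearization of \eqref{E:Phi} have since been obtained at high temperature in \cite{DHYZ}. We do not use any such bound.

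Our starting point is instead the method used for the stochastic heat equation by Chen and Huang \cite{CH}, who build on \cite{BP,CHN}. They vary the noise only in a space-time region where the solution is under control. For positivity they use a finite-dimensional family of translations concentrated in a short time window, along which the observable moves in a nondegenerate way. We place such a family in each of many small space-time cells, and we arrange that it changes the \emph{solution} only inside its own cell. The linearized equation then never has to be followed out of the cell.

This leads to the second obstacle. Adding a smooth bump $w$ to $u$ changes the equation by a term $3w\,{:}u^2{:}$, which is not a function and cannot be absorbed by a Cameron--Martin shift. The singularity of $\mu_\ell$ with respect to the free field \cite{BG,HKN} is a related phenomenon. In Section \ref{SS:Deform} we construct rough, adapted, compactly supported bumps whose cost is finite. The construction combines the exponential transform of Jagannath and Perkowski \cite{JP} with a change of coordinates in the manner of Zvonkin \cite{Z}. Adapted variations of the noise go back to Bismut \cite{Bis}, and Hairer and Mattingly \cite{HM} used them to compensate a change of initial condition in singular equations.

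The third obstacle is that analyticity needs exponential decay of the characteristic function. We obtain it by multiplying the gains from different cells. A cell of side $\lambda$ supports a bump of height $\lambda^{-1}$, which moves $F$ by about $\lambda^{D-1}$. When $|\theta|\approx\lambda^{-D}$, moving the height of the bump into the complex plane gains a factor $e^{-c/\lambda}$. There are about $\lambda^{-D}$ cells, and this accounts for the exponent in \eqref{E:Decay}. For Gibbs fields, a product over cells is classically obtained from conditional independence \cite{DT}. In that way Camia, Garban and Newman \cite{CGN} showed that the magnetization in the planar critical Ising scaling limit has an entire density. Here the product comes from Girsanov's theorem, and no spatial Markov property is needed.

\subsection{Strict positivity of density}

A nonnegative entire function may have real zeros, and a support theorem such as that of \cite{HSch} does not exclude them. The next result does.

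\begin{theorem}\label{T:Pos}
Under Assumption \ref{A:f}, there is a uniform constant $C$ such that
\begin{equation}\label{E:Lower}
p(y)\ge\exp\big(-C(1+|y|)^{D+1}\big)\qquad\text{for all }y\in\R^n.
\end{equation}
\end{theorem}

We prove it in Section \ref{SS:Pos}. Because the constants are uniform, both theorems pass to the Euclidean field.

\begin{theorem}\label{T:Measure}
Let $\mu$ be either $\mu_\ell$, or a weak limit in $\mathcal D'(\R^3)$ of the periodic extensions of $\mu_{\ell_k}$ with $\ell_k\to\infty$. Let $f_1,\dots,f_n$ be linearly independent, smooth and compactly supported, and let $F=(\InPrd{\phi,f_i})_{i\le n}$, where $\phi$ has law $\mu$.
\begin{enumerate}[(a)]
\item The bounds \eqref{E:Decay}, \eqref{E:Entire} and \eqref{E:Lower} hold with $D=3$. In particular, $-\log p$ is finite and real analytic on $\R^n$.
\item For $\mu=\mu_\ell$ the exponents are optimal. Namely,
\[
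e^{-C(1+|y|)^4}\le p(y)\le Ce^{-c|y|^4}\qquad\text{for all }y\in\R^n,
\]
the entire function $p$ has order exactly $4$, and for every unit vector $e$,
\[
-\infty<\limsup_{r\to\infty}\,r^{-4/3}\log\big|\E\,e^{\ii re\cdot F}\big|<0 .
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{SS:Measure}. Part (b) relies on the quartic tail bound of Hairer and Steele \cite{HS}.

\begin{remark}
There is no restriction on $m$, so the infinite-volume statement is not limited to high temperature. On the other hand, we only treat white noise. The degenerate noises for which \cite{GL} also proves absolute continuity are not covered.
\end{remark}

\subsection{Outline and notation}

Section \ref{S:Pre} lists the published results that we use. It then derives a normal form of the equation and a local bound at unit scale. Section \ref{S:Reg} constructs the deformations and proves Theorem \ref{T:Reg}. Section \ref{S:Pos} proves Theorems \ref{T:Pos} and \ref{T:Measure}. We work with \eqref{E:PhiEps} throughout, with bounds independent of $\eps$, and let $\eps\to0$ at the end.

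We write $\cL=\partial_t-\Delta$, and $B_r$ for the ball of radius $r$ about the origin of $\R^3$. The norm of $\cC^\alpha=B^\alpha_{\infty,\infty}(\R^3)$ is $\Norm{\cdot}_\alpha$, and the supremum norm is $\Norm{\cdot}_{L^\infty}$. Functions on a torus are regarded as periodic functions on $\R^3$. We fix $\kappa\in(0,1/100)$ with $1/2+\kappa<s$. The positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{S:Pre}

\subsection{Existence of the solution}

\begin{theorem}[\cite{H,CC,MW}; see also \cite{JP}]\label{T:Exist}
For $0<t_0<t_1$ and $s>1/2$, the solutions of \eqref{E:PhiEps} converge in probability in $C([t_0,t_1];\cC^{-s})$ as $\eps\to0$. The limit is $u$.
\end{theorem}

Let $F_\eps$ be defined by \eqref{E:F} with $u_\eps$ in place of $u$. By the duality between $B^s_{1,1}$ and $\cC^{-s}$, we have $F_\eps\to F$ in probability.

\subsection{Some estimates in Besov spaces}

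We use Bony's decomposition $fg=f\prec g+f\circ g+g\prec f$ and the following standard facts; see \cite{BCD,Bony,CC,GIP}. Let $\alpha\in(0,1)$ and $\beta,\gamma\in\R$.

\begin{enumerate}[(B1)]
\item One has $\Norm{f\prec g}_\beta\le C\Norm f_{L^\infty}\Norm g_\beta$. The bound $C\Norm f_\gamma\Norm g_\beta$ holds for $\Norm{f\prec g}_{\beta+\gamma}$ if $\gamma<0$, for $\Norm{f\circ g}_{\beta+\gamma}$ if $\beta+\gamma>0$, and for $\Norm{fg}_\gamma$ if $\gamma<0<\beta+\gamma$.
\item If $\beta+\gamma<0<\alpha+\beta+\gamma$, then
\[
\Norm{(f\prec g)\circ h-f\,(g\circ h)}_{\alpha+\beta+\gamma}\le C\Norm f_\alpha\Norm g_\beta\Norm h_\gamma .
\]
\item One has $\Norm{f\prec(g\prec h)-(fg)\prec h}_{\alpha+\beta}\le C\Norm f_\alpha\Norm g_\alpha\Norm h_\beta$. The map $f\mapsto e^f-e^f\prec f$ sends bounded sets of $\cC^\alpha$ to bounded sets of $\cC^{2\alpha}$.
\item On a bounded time interval, $\|e^{t\Delta}g\|_\gamma\le Ct^{-(\gamma-\beta)/2}\Norm g_\beta$ for $\gamma\ge\beta$. Let $\cI$ be the inverse of $\cL$ or of $\cL+1$ with zero initial condition. Then $\cI$ maps $L^\infty_t\cC^\beta$ boundedly into $L^\infty_t\cC^{\beta+2}$, and also into $C^{1/4}_tL^\infty$ if $\beta>-3/2$. For $\gamma<\alpha+\beta+2$, the bilinear map $\cI(f\prec g)-f\prec\cI g$ is bounded from $(L^\infty_t\cC^\alpha\cap C_t^{\alpha/2}L^\infty)\times L^\infty_t\cC^\beta$ to $L^\infty_t\cC^\gamma$.
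\item If $\beta<0$ and $0<r\le1$, then $\Norm{g(r\,\cdot)}_\beta\le Cr^\beta\Norm g_\beta$.
\end{enumerate}

\subsection{The enhanced noise and its translations}

Let $\zeta$ be a white noise on $\R\times\T_{10}$, let $\delta\in(0,1/2]$, and let $\lambda\in(0,1]$. Define stationary processes $X,W,Y,R$ and constants $\sa,\sfb$ by
\begin{gather*}
(\cL+1)X=\sqrt\lambda\,\varrho_\delta*\zeta,\qquad \sa=\E X^2,\qquad W=X^2-\sa,\\
(\cL+1)Y=W,\qquad(\cL+1)R=X^3-3\sa X,\qquad\sfb=\E[YW].
\end{gather*}
The \emph{enhanced noise} $\X$ consists of the following processes, listed with their regularities:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
X&W&Y&R\\
-\frac12-\kappa&-1-\kappa&1-\kappa&\frac12-\kappa\\ \hline
R\circ X&Y\circ W-\sfb&\nabla Y\circ\nabla Y-\sfb&R\circ W-3\sfb X\\
-\kappa&-\kappa&-\kappa&-\frac12-\kappa
\end{array}
\]
For $t\in[-3,1]$, let $[\X]_t$ be the maximum of the corresponding eight norms in $C([-3,t];\cC^\beta)$ and of the norms of $Y$ and $R$ in $C^{1/8}([-3,t];L^\infty)$. The process $[\X]_t$ is adapted and nondecreasing. It is continuous because $\delta>0$.

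\begin{theorem}[\cite{CC,MWX}, and \cite{JP} for the gradient term]\label{T:Trees}
For $\lambda=1$ one has $\sup_\delta\E[\X]_1^2<\infty$. For general $\lambda$,
\begin{equation}\label{E:ab}
\sa=\lambda\big(A_1\delta^{-1}+O(1)\big),\qquad\sfb=\lambda^2\big(A_2\log(1/\delta)+O(1)\big),
\end{equation}
where the $O(1)$ terms depend only on $\delta$, and $A_1,A_2$ do not depend on the size of the torus.
\end{theorem}

Each component of $\X$ equals $\lambda^{k/2}$ times a Banach-valued Gaussian polynomial of degree $k\le5$ that does not depend on $\lambda$. By hypercontractivity, the norm of this polynomial exceeds $r$ with probability at most $C\exp(-cr^{2/k})$. Taking $r=\lambda^{-k/2}$, we find $c_1>0$ such that for all small $\lambda$ and all $\delta$,
\begin{equation}\label{E:Bad}
\bbP\big([\X]_1>1\big)\le e^{-4c_1/\lambda}.
\end{equation}

For a bounded function $h$, let $\X^h$ be obtained by replacing $\sqrt\lambda\,\zeta$ with $\sqrt\lambda\,\zeta+h$, with the same constants $\sa,\sfb$. The next lemma is a version of the known continuity of this operation; compare \cite{HW,HM}.

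\begin{lemma}\label{L:Shift}
There is a constant $C_1$, independent of $\lambda$ and $\delta$, with the following property. If $h$ vanishes before time $-1$, $\Norm h_{L^\infty}\le1$ and $[\X]_t\le3$, then
\[
\big|[\X^h]_t-[\X]_t\big|\le C_1\Norm h_{L^\infty}.
\]
\end{lemma}

\begin{proof}
In this proof $O(\cC^\beta)$ denotes a term with norm at most $C\Norm h_{L^\infty}$ up to time $t$. The increment of $X$ is $H=\cI(\varrho_\delta*h)=O(\cC^{3/2})$, where $\cI$ inverts $\cL+1$ from time $-3$. The increments of $W$, $Y$ and $R$ are
\begin{align*}
W'&=2HX+H^2=2H\prec X+O(\cC^{1-\kappa}),\qquad Y'=\cI W'=O(\cC^{5/4}),\\
R'&=\cI(3HW+3H^2X+H^3)=3H\prec Y+O(\cC^{5/4}).
\end{align*}
For the last identity we used (B4) with $\alpha=1/2$. We also used that $Y-\cI W$ is a smooth function with bounded derivatives after time $-1$, while $H=0$ before that time. By (B4), $Y'$ and $R'$ obey the required H\"older bounds in time.

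All the new resonant products have a positive sum of regularities, except for $R'\circ W$ and $R\circ W'$. For these two, (B2) gives
\[
R'\circ W-3\sfb H=3H\,(Y\circ W-\sfb)+O(\cC^{1/5}),\qquad R\circ W'=2H\,(R\circ X)+O(\cC^{1/5}).
\]
Both right-hand sides are $O(\cC^{-\kappa})$. Hence each component of $\X^h-\X$ has norm at most $C\Norm h_{L^\infty}$.
\end{proof}

\subsection{A normal form}

Let $|m'|\le1$. On a space-time domain, consider the equation with forcing $h$
\begin{equation}\label{E:Unit}
\cL\phi=-\phi^3+(3\sa-9\sfb+m')\phi+\sqrt\lambda\,\varrho_\delta*\zeta+h .
\end{equation}
This means that $\phi-X$ is a classical solution of the equation obtained by subtracting that of $X$. The following change of unknown is due to Jagannath and Perkowski \cite{JP}. We include the computation, since we use it locally and with a forcing.

\begin{lemma}\label{L:JP}
There are adapted fields $U,Z_0,Z_1,Z_2$, continuous in time and smooth in space, such that the substitution
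\begin{equation}\label{E:Sub}
\phi=X+U+e^{-3Y}v
\end{equation}
turns \eqref{E:Unit} into
\begin{equation}\label{E:JP}
\cA v=P(v)+e^{3Y}h,
\end{equation}
where
\[
\cA=\cL+6\nabla Y\cdot\nabla,\qquad P(v)=-e^{-6Y}v^3+Z_2v^2+Z_1v+Z_0 .
\]
If $[\X]_{t_*}\le3$, then $\Norm{U(t)}_{L^\infty}+\sum_k\Norm{Z_k(t)}_{-3/5}\le C$ for $t\in[-2,t_*]$, with $C$ independent of $\lambda,\delta,m'$.
\end{lemma}

\begin{proof}
Put $g=e^{3Y}R$, and let $V$ solve
\[
\cL V=3e^{3Y}(WR-3\sfb X-3\sfb R),\qquad V(-3)=0.
\]
Set $U=e^{-3Y}V-R$ and $q=e^{-3Y}(V+v)$, so that $\phi=X-R+q$. Expanding the cube in \eqref{E:Unit} gives
\[
\cL q=-3W(q-R)-3X(q-R)^2-(q-R)^3+(m'-9\sfb)(X-R+q)+X-R+h .
\]
On the other hand, $e^{3Y}\cL q=\cA(V+v)-(3W-3Y+9|\nabla Y|^2)(V+v)$. Therefore
\begin{equation}\label{E:Expand}
\begin{aligned}
\cA v={}&\big[9(|\nabla Y|^2-\sfb)-3Y+m'\big](V+v)-6\big[\nabla Y\cdot\nabla V-3\sfb g\big]\\
&+e^{3Y}\big[-3X(q-R)^2-(q-R)^3+(1+m')(X-R)+h\big].
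\end{aligned}
\end{equation}
This has the form \eqref{E:JP} and defines the $Z_k$.

For the bounds, let $O(\cC^\beta)$ now denote a term of bounded norm. By (B1), $WR-3\sfb X=R\prec W+O(\cC^{-3/5})$. By (B2) and (B3),
\[
e^{3Y}\prec(R\prec W)=g\prec W+O(\cC^{-3/5}),\qquad e^{3Y}\circ(R\prec W)=3g\,(Y\circ W)+O(\cC^{1/5}).
\]
Since $g\,(Y\circ W-\sfb)=O(\cC^{-\kappa})$, it follows that $\cL V=3g\prec W+O(\cC^{-3/5})$. Now (B4) with $\alpha=1/4$ yields
\[
V=3g\prec Y+O(\cC^{6/5})\qquad\text{on }[-2,t_*].
\]
In particular $V=O(\cC^{1-\kappa})$ and $\nabla V=3g\prec\nabla Y+O(\cC^{1/5})$. By (B1) and (B2),
\[
\nabla Y\cdot\nabla V-3\sfb g=3g\,(\nabla Y\circ\nabla Y-\sfb)+O(\cC^{-2\kappa})=O(\cC^{-2\kappa}).
\]
Likewise $|\nabla Y|^2-\sfb=O(\cC^{-2\kappa})$. Finally, $R^2\circ X=2R\,(R\circ X)+O(\cC^{1/5})$ by (B2), so $XR$ and $XR^2$ are $O(\cC^{-3/5})$. Every coefficient in \eqref{E:Expand} is thus a sum of terms $O(\cC^{-3/5})$ multiplied by polynomials in $e^{\pm3Y}$ and $V$. These polynomials are $O(\cC^{1-\kappa})$, and (B1) finishes the proof.
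\end{proof}

\subsection{A local bound}

Moinat and Weber \cite{MoW} discovered that the solution in a region can be bounded in terms of the noise in a slightly larger region, whatever happens outside. We need a version of their bound for $v$. Since the noise has bounded size here, a rescaling argument in the style of \cite{PQS} is enough.

\begin{lemma}\label{L:Local}
Let $t_*\in[-1,1]$ and $[\X]_{t_*}\le3$. Suppose that $v$ is $C^1$ in time, smooth in space, and solves $\cA v=P(v)$ on $[-2,t_*]\times\overline{B_4}$. Then
\[
\Norm{v(t)}_{C^{4/3}(B_2)}\le C\qquad\text{for all }t\in[-1,t_*],
\]
where $C$ is a deterministic constant independent of $v,t_*,\lambda,\delta,m'$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We first prove an interior estimate. Let $Q_r=(-r^2,0]\times B_r$. Suppose that $|v|\le M$ and
\[
\cL v+b\cdot\nabla v=-\gamma v^3+Z_2v^2+Z_1v+Z_0\qquad\text{on }Q_1,
\]
where $\Norm b_{-1/10}$, $\Norm\gamma_{L^\infty}$ and $\Norm{Z_k}_{-3/5}$ are at most $M$ at all times. Put
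\[
A(r)=\sup_{-r^2<t\le0}\Norm{v(t)}_{C^{4/3}(B_r)} .
\]
We claim that $A(1/2)\le C(M)$.

Let $1/2\le r<r'\le3/4$. Take a smooth cutoff $\chi$ equal to one on $Q_r$ and to zero outside $Q_{(r+r')/2}$. By (B1),
\[
\Norm{\cL(\chi v)(t)}_{-3/5}\le C(r'-r)^{-2}\big(1+\Norm{v(t)}_{C^{6/5}(B_{r'})}\big),
\]
with $C=C(M)$. The right-hand side is linear in the H\"older norm because $|v|\le M$. By (B4), interpolation between $L^\infty$ and $C^{4/3}$, and Young's inequality,
\[
A(r)\le C(r'-r)^{-2}\big(1+A(r')^{9/10}\big)\le\tfrac12A(r')+C(r'-r)^{-20}.
\]
Since $A(3/4)<\infty$, the standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gia} proves the claim.

\medskip\noindent{\bf Step 2.} Let $d(t,x)=\min(\sqrt{t+2},\,4-|x|)$. We show that $d|v|\le C$ under the hypotheses of the lemma.

Otherwise there is a sequence of data and solutions for which $\Lambda=\max d|v|$ tends to infinity. Let $(t_0,x_0)$ be a maximum point and put $r=1/|v(t_0,x_0)|$. Then $r\to0$, because $d\le2$. On the backward cylinder of radius $d(t_0,x_0)/2$ at this point we have $d\ge d(t_0,x_0)/2$. Hence
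\[
\bar v(t,x)=r\,v(t_0+r^2t,x_0+rx)
\]
satisfies $|\bar v(0,0)|=1$, and $|\bar v|\le2$ on $Q_{\Lambda/2}$.

The function $\bar v$ solves an equation of the type considered in Step 1. By (B5), its drift has norm $O(r^{9/10})$ in $\cC^{-1/10}$, and its coefficients of degree at most two have norm $O(r^{2/5})$ in $\cC^{-3/5}$. Since $Y$ is bounded and uniformly H\"older continuous, the cubic coefficient converges along a subsequence, locally uniformly, to a constant $\gamma>0$.

By Step 1, the functions $\bar v$ are locally bounded in $L^\infty_tC^{4/3}$. By the equation, their time derivatives are locally bounded in $L^\infty_t\cC^{-2/3}$. So a subsequence converges locally uniformly on $(-\infty,0]\times\R^3$. The limit is a bounded solution of $\cL\bar v=-\gamma\bar v^3$ with $|\bar v(0,0)|=1$. Comparison with spatially constant solutions started at time $-T$ gives $|\bar v(0,0)|\le(2\gamma T)^{-1/2}$ for every $T>0$. This is a contradiction.

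\medskip\noindent{\bf Step 3.} By Step 2, $|v|\le C$ on $[-3/2,t_*]\times B_3$. It remains to apply Step 1, rescaled to cylinders of radius $1/2$, at each point of $[-1,t_*]\times B_2$.
\end{proof}

\section{Regularity of densities}\label{S:Reg}

\subsection{Cells}\label{SS:Cells}

Let $Q=[-3,1)\times[-5,5)^3$. A \emph{cell of size $\lambda$} centered at $(t_j,x_j)$ is the image of $Q$ under
\[
\iota_j(t,x)=(t_j+\lambda^2t,\ x_j+\lambda x).
\]
We always take $\lambda$ small enough for the cell to embed in $(0,\infty)\times\T_\ell$, and we take $\eps\le\lambda/2$. Put $\delta=\eps/\lambda$.

The field $\zeta_j=\lambda^{5/2}\xi\circ\iota_j$ is a white noise on $Q$. We regard it as a noise on $[-3,1)\times\T_{10}$, and extend it to times before $-3$ by an auxiliary white noise. The auxiliary noises of different cells are independent of each other and of $(u_0,\xi)$, and we include them in the initial $\sigma$-field. Let $\X_j$ be the enhanced noise built from $\zeta_j$ with parameters $\lambda$ and $\delta$. \emph{The enhanced noises of disjoint cells are independent.}

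On $[-3,1]\times\overline{B_4}$, the rescaled solution
\[
\phi_j=\lambda\,u_\eps\circ\iota_j
\]
satisfies $\cL\phi_j=-\phi_j^3+\lambda^2C_\eps\phi_j+\sqrt\lambda\,\varrho_\delta*\zeta_j$. By \eqref{E:ab},
\[
m':=\lambda^2C_\eps-3\sa+9\sfb=O(\lambda)+\lambda^2\big(m-9A_2\log(1/\lambda)\big),
\]
uniformly in $\eps$. So for small $\lambda$ we have $|m'|\le1$, and $\phi_j$ solves \eqref{E:Unit} with $h=0$. We define $v_j$ from $\phi_j$ by \eqref{E:Sub}.

\subsection{Deformations supported in one cell}\label{SS:Deform}

We fix one cell and drop the index $j$. The following proposition is the central step of the paper.

\begin{proposition}\label{P:Deform}
There are constants $\tau\in(0,1)$ and $c,C>0$, independent of $\lambda,\eps,\ell,u_0$ and the cell, and progressively measurable fields $w_z,h_z$ on $Q$ with the following properties. They are holomorphic in $z$ for $|z|<2$, real for real $z$, zero for $z=0$, and zero outside $(-\tau,\tau)\times B_1$. Moreover, for $|z|\le1$:
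\begin{enumerate}[(1)]
\item $\Norm{h_z(t)}_{1/3}\le C|z|$ for all $t$;
\item if $[\X]_1<3$ and $z$ is real, then $\phi+w_z$ solves \eqref{E:Unit} with forcing $h_z$;
\item if $[\X]_1<3$, then $|\partial_zw_z|\le C$ and $\re\partial_zw_z\ge c\,\one_{[-\tau/2,\tau/2]\times B_{1/4}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_*=1\wedge\inf\{t\ge-3:[\X]_t\ge3\}$. We set $w_z=h_z=0$ at all times outside $(-\tau,\tau\wedge T_*)$. On this interval, when it is not empty, the bounds of Lemmas \ref{L:JP} and \ref{L:Local} apply.

\medskip\noindent{\bf Step 1.} We construct a family of nearby solutions. Let $\tilde v=\chi v$, where $\chi\in C_c^\infty(B_2)$ equals one on $B_1$. For $a\in\bbC$ with $|a|<3$, consider on $\R^3$ the problem
\begin{equation}\label{E:Theta}
\cA\Theta=P(\tilde v+\Theta)-P(\tilde v),\qquad\Theta(-\tau,\cdot\,;a)\equiv a .
\end{equation}
Since $\Norm{\tilde v}_{4/3}\le C$, (B1) shows that the map
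\[
\Theta\mapsto-6\nabla Y\cdot\nabla\Theta+P(\tilde v+\Theta)-P(\tilde v)
\]
is a polynomial map from $\cC^{4/3}$ to $\cC^{-3/5}$ with bounded coefficients. By (B4), the heat semigroup maps $\cC^{-3/5}$ to $\cC^{4/3}$ with norm at most $Ct^{-29/30}$. Hence for small $\tau$, Picard iteration converges uniformly in $a$. It gives an adapted solution, holomorphic in $a$, with $\Norm{\Theta(t;a)-a}_{4/3}\le C\tau^{1/30}$. This solution is real for real $a$, and $\Theta(\cdot\,;0)=0$. By Cauchy's estimates, for $|a|\le2$,
\begin{equation}\label{E:ThetaBd}
\Norm{\partial_a\Theta-1}_{4/3}+\|\partial_a^2\Theta\|_{4/3}+\|\partial_a^3\Theta\|_{4/3}\le C\tau^{1/30}.
\end{equation}

\medskip\noindent{\bf Step 2.} We construct a cutoff $\beta$ for which $\cA\beta$ is bounded. A smooth cutoff does not have this property uniformly in $\eps$, because of the drift $\nabla Y$. Let the vector field $\psi$ solve
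\[
\cA\psi=-6\nabla Y,\qquad\psi(-\tau)=0 .
\]
The same iteration gives $\Norm{\psi(t)}_{4/3}\le C\tau^{1/30}$. The map $\Psi(t,x)=x+\psi(t,x)$ satisfies $\cA\Psi=0$. We now fix $\tau$ so small that $|\psi|\le1/4$ and $|\partial_a\Theta-1|\le1/2$.

Choose $\varphi\in C_c^\infty(B_{3/4})$ and $\eta\in C_c^\infty((-\tau,\tau))$ with values in $[0,1]$, such that $\varphi=1$ on $B_{1/2}$ and $\eta=1$ on $[-\tau/2,\tau/2]$. Put
\[
\beta(t,x)=\eta(t)\,\varphi(\Psi(t,x)).
\]
Then $\beta$ vanishes for $x\notin B_1$ and equals one for $|t|\le\tau/2$ and $x\in B_{1/4}$. Since $\cA\Psi=0$,
\[
\cA\beta=\eta'\varphi(\Psi)-\eta\sum_{k,l}(\partial_k\partial_l\varphi)(\Psi)\,\nabla\Psi_k\cdot\nabla\Psi_l .
\]
Therefore
\begin{equation}\label{E:BetaBd}
\Norm{\beta(t)}_{4/3}+\Norm{\cA\beta(t)}_{1/3}\le C .
\end{equation}

\medskip\noindent{\bf Step 3.} We insert the cutoff into the parameter of $\Theta$. Define
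\begin{align*}
w_z&=e^{-3Y}\,\Theta,\\
h_z&=e^{-3Y}\Big[z\,\partial_a\Theta\;\cA\beta-2z\,\nabla\partial_a\Theta\cdot\nabla\beta-z^2\,\partial_a^2\Theta\;|\nabla\beta|^2\Big],
\end{align*}
where $\Theta$ and its partial derivatives are evaluated at $(t,x;z\beta(t,x))$. These fields have the stated support and dependence on $z$. Property (1) follows from \eqref{E:ThetaBd} and \eqref{E:BetaBd}.

Suppose that $[\X]_1<3$, so that $T_*=1$. Since $\eps>0$, the coefficients in Steps 1 and 2 are smooth in space and continuous in time. Hence $\Theta$ and $\Psi$ are classical solutions. The chain rule gives
\[
\cA\big(e^{3Y}w_z\big)=(\cA\Theta)(t,x;z\beta)+e^{3Y}h_z=P\big(v+e^{3Y}w_z\big)-P(v)+e^{3Y}h_z .
\]
In the last step we replaced $\tilde v$ by $v$, which is allowed because $w_z=0$ outside $B_1$. Adding $\cA v=P(v)$ shows that $v+e^{3Y}w_z$ solves \eqref{E:JP} with forcing $h_z$. By Lemma \ref{L:JP}, this is (2). Finally,
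\[
\partial_zw_z=e^{-3Y}\beta\,\partial_a\Theta(t,x;z\beta),
\]
and (3) follows from $|\partial_a\Theta-1|\le1/2$ and the bound on $Y$.
\end{proof}

\subsection{A translation formula}

Let $\cJ$ be a finite family of disjoint cells of size $\lambda$. Write $w_{j,z},h_{j,z}$ for the fields of cell $j$. For $|z|<1$, define
\begin{equation}\label{E:M}
M_j(z)=\exp\Big(-\frac1{\sqrt\lambda}\int_Qh_{j,z}\,\ud\zeta_j-\frac1{2\lambda}\int_Qh_{j,z}^2\,\ud t\,\ud x\Big).
\end{equation}
The Taylor coefficients of $z\mapsto h_{j,z}$ are bounded by a deterministic constant. We define the It\^o integral in \eqref{E:M} by integrating the Taylor series term by term. Then $M_j$ is almost surely holomorphic in the unit disc, $M_j(0)=1$, and
\begin{equation}\label{E:logM}
\E\sup_{-1/2\le z\le1/2}|\log M_j(z)|\le C/\lambda .
\end{equation}

\begin{lemma}\label{L:M}
There is a constant $K>0$ such that for all deterministic complex $z_j$ with $|z_j|<1$,
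\[
\Big\|\prod_{j\in\cJ}M_j(z_j)\Big\|_{L^2(\Omega)}\le\exp\Big(\frac K\lambda\sum_{j\in\cJ}|z_j|^2\Big).
\]
\end{lemma}

\begin{proof}
The variable $|M_j(z)|^2$ is the stochastic exponential of $-2\lambda^{-1/2}\int\re h_{j,z}\,\ud\zeta_j$, multiplied by $\exp(\lambda^{-1}\int|h_{j,z}|^2)$. The second factor is at most $\exp(2K|z|^2/\lambda)$ by Proposition \ref{P:Deform}(1). The cells are disjoint, so the product of the first factors is a single stochastic exponential with respect to $\xi$. Its integrand is bounded, so it has mean one.
\end{proof}

With $c_1$ from \eqref{E:Bad} and $C_1$ from Lemma \ref{L:Shift}, fix $z_0\in(0,1/2]$ such that
\begin{equation}\label{E:z0}
Kz_0^2\le c_1\qquad\text{and}\qquad\Norm{h_{j,z}}_{L^\infty}\le1\wedge\frac1{2C_1}\quad\text{for }|z|\le z_0 .
\end{equation}
For $z\in[-z_0,z_0]$, put
\[
G_j(z)=\one\big\{[\X_j^{h_{j,z}}]_1\le2\big\},\qquad E_j=\big\{[\X_j]_1\le1\big\}.
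\]
Then
\begin{equation}\label{E:G}
G_j(z)=1\ \text{ on }E_j,\qquad\text{and}\qquad G_j(z)=0\ \text{ on }\{[\X_j]_1\ge3\}.
\end{equation}
The first statement is Lemma \ref{L:Shift} at time $1$. For the second, apply that lemma at a time when $[\X_j]_t=3$. If there is no such time, then $[\X_j]_{-3}>3$, and this quantity is not changed by the translation.

Let $\bar\nu$ be the unit mass at $0$ if $D=3$, and Lebesgue measure on $[-3,1)$ if $D=5$. If $D=3$, we take the cells centered at atoms of $\nu$, with $\lambda$ so small that each cell meets only one of these times. If $D=5$, we take the cells within the time interval that carries $\nu$. Adding $\lambda^{-1}w_{j,z}\circ\iota_j^{-1}$ to $u_\eps$ then changes $F_\eps$ by
\begin{equation}\label{E:Gamma}
\Gamma_j(z)=\lambda^{D-1}\int_Qw_{j,z}\;(f\circ\iota_j)\;\bar\nu(\ud t)\,\ud x .
\end{equation}

\begin{proposition}\label{P:Formula}
Fix $\lambda$, $\cJ$, a subset $S\subset\cJ$, and a bounded Lipschitz function $\Phi:\R^n\to\bbC$. Put $\Pi_S=\prod_{j\in\cJ\setminus S}(1-G_j(0))$. Then, as $\eps\to0$,
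\[
\E\Big[\Phi(F_\eps)\,\Pi_S\prod_{j\in S}G_j(0)\Big]
=\E\Big[\Phi\Big(F_\eps+\sum_{j\in S}\Gamma_j(z_j)\Big)\Pi_S\prod_{j\in S}M_j(z_j)G_j(z_j)\Big]+o(1),
\]
uniformly in $(z_j)\in[-z_0,z_0]^S$. Linear independence of the $f_i$ is not needed here.
\end{proposition}

\begin{proof}
{\bf Step 1.} Put
\[
\hat h=\lambda^{-3}\sum_{j\in S}h_{j,z_j}\circ\iota_j^{-1},\qquad\hat w=\lambda^{-1}\sum_{j\in S}w_{j,z_j}\circ\iota_j^{-1},\qquad\xi'=\xi+\hat h .
\]
The field $\hat h$ is bounded and progressively measurable. By Girsanov's theorem, under $\ud\bbQ=\prod_{j\in S}M_j(z_j)\,\ud\bbP$ the field $\xi'$ is a white noise independent of the initial $\sigma$-field, on which $\bbQ=\bbP$.

Replacing $\xi$ by $\xi'$ turns $G_j(0)$ into $G_j(z_j)$ for $j\in S$. It does not change $\Pi_S$, because the noise in the other cells is untouched. Let $F'_\eps$ be the observable of the solution of \eqref{E:PhiEps} driven by $\xi'$. The left-hand side of the proposition equals
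\[
\E^{\bbQ}\Big[\Phi(F'_\eps)\,\Pi_S\prod_{j\in S}G_j(z_j)\Big].
\]
It remains to compare $F'_\eps$ with $F_\eps+\sum_{j\in S}\Gamma_j(z_j)$ on the event $\prod_{j\in S}G_j(z_j)=1$.

\medskip\noindent{\bf Step 2.} For a bounded function $g$, let $u^g$ solve \eqref{E:PhiEps} with $\varrho_\eps*\xi'+g$ in place of $\xi_\eps$. On the event just mentioned, \eqref{E:G} shows that Proposition \ref{P:Deform}(2) applies in every cell of $S$. The deformations have disjoint supports. So $u_\eps+\hat w$ solves \eqref{E:PhiEps} with $\xi_\eps+\hat h$ in place of $\xi_\eps$; that is,
\[
u_\eps+\hat w=u^g\qquad\text{with}\quad g=\hat h-\varrho_\eps*\hat h .
\]
By Proposition \ref{P:Deform}(1), $|g|\le\omega_\eps:=C\lambda^{-3}(\eps/\lambda)^{1/3}$. By the comparison principle, both $u^g$ and $u^0$ lie between $u^{-\omega_\eps}$ and $u^{\omega_\eps}$. Hence, on this event,
\[
\Big|F'_\eps-F_\eps-\sum_{j\in S}\Gamma_j(z_j)\Big|\le J^+-J^-,\qquad J^\pm=\iint u^{\pm\omega_\eps}\,|f|\,\ud x\,\nu(\ud t).
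\]

\medskip\noindent{\bf Step 3.} The law of $(J^+,J^-)$ under $\bbQ$ does not depend on $(z_j)$. Adding the constant $\pm\omega_\eps$ to white noise on a bounded time interval changes its law by $O(\omega_\eps)$ in total variation. So the laws of $J^\pm$ are within $O(\omega_\eps)$ of the $\bbP$-law of $\iint u_\eps|f|\,\ud x\,\nu(\ud t)$. The latter laws are tight by Theorem \ref{T:Exist}, since $|f|\in L^1(\nu;B^s_{1,1})$ for $s<1$. Thus $J^\pm$ are tight, $J^+\ge J^-$, and
\[
\E^\bbQ\big[\arctan J^+-\arctan J^-\big]=O(\omega_\eps).
\]
It follows that $J^+-J^-\to0$ in $\bbQ$-probability. As $\Phi$ is bounded and Lipschitz, the proposition follows.
\end{proof}

\subsection{Choice of the cells}\label{SS:Choice}

Let $\cO$ be as in Theorem \ref{T:Reg}(b); for the unconditional statements take $\cO=(0,\infty)\times\T_\ell$. By linear independence, the essential range of $f$ on $\cO$ with respect to $\nu\otimes\ud x$ spans $\R^n$. Theorems \ref{T:Reg} and \ref{T:Pos} are unaffected, up to constants, by an invertible linear map of $\R^n$. We may therefore assume that this range contains the standard basis vectors $e_1,\dots,e_n$.

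\begin{lemma}\label{L:Choice}
There are uniform constants $c_0,c_2,C>0$ with the following property. For every small $\lambda$ there are $n$ families $\cJ_1,\dots,\cJ_n$, each of $N=\lceil c_2\lambda^{-D}\rceil$ cells, all disjoint and contained in $\cO$, such that for $j\in\cJ_i$ and $|z|\le1$, on $E_j$,
\begin{equation}\label{E:GammaPrime}
\Gamma_j'(z)=\lambda^{D-1}\big(d_j(z)e_i+r_j(z)\big),
\end{equation}
where
\[
\re d_j(z)\ge2c_0,\qquad|d_j(z)|\le C,\qquad|r_j(z)|\le c_0/n .
\]
\end{lemma}

\begin{proof}
Take a spatial grid of mesh $10\lambda$ in the fundamental domain $[-\ell/2,\ell/2)^3$. For the time centers take the atoms of $\nu$ if $D=3$, and a grid of mesh $4\lambda^2$ if $D=5$. Keep the cells which fit in the fundamental domain, in $\cO$ and, if $D=5$, in the time interval.

Let $\varsigma\in(0,1/2)$. The set $\cO\cap\{|f-e_i|<\varsigma/2\}$ has positive measure. By the Lebesgue differentiation theorem, almost every point of it lies, for all small $\lambda$, in a kept cell on which the average of $|f-e_i|$ is less than $\varsigma$. The measure of a cell is a constant times $\lambda^D$. So for small $\lambda$ there are at least $\lceil c_2\lambda^{-D}\rceil$ such cells, where $c_2$ depends on $\varsigma$ and $f$. No cell qualifies for two values of $i$.

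By \eqref{E:Gamma}, identity \eqref{E:GammaPrime} holds with
\[
d_j=\int_Q\partial_zw_{j,z}\,\bar\nu(\ud t)\,\ud x,\qquad r_j=\int_Q\partial_zw_{j,z}\,(f\circ\iota_j-e_i)\,\bar\nu(\ud t)\,\ud x .
\]
Proposition \ref{P:Deform}(3) gives the bounds on $d_j$, with $c_0$ independent of $\varsigma$, and also $|r_j|\le C\varsigma$. We choose $\varsigma$ so that $C\varsigma\le c_0/n$.
\end{proof}

\subsection{Decay of the characteristic function (Proof of Theorem \ref{T:Reg})}\label{SS:Reg}

It is enough to prove \eqref{E:Decay} for large $|\theta|$. Choose $i$ with $|\theta_i|$ maximal. Replacing $\theta$ by $-\theta$ if necessary, assume that $\theta_i>0$. Put
\[
\lambda=\theta_i^{-1/D},\qquad\cJ=\cJ_i .
\]

\medskip\noindent{\bf Step 1.} We turn the translation formula into a product. Let
\[
\pi(z)=Z^{-1}\exp(-2Kz^2/\lambda),
\]
where $Z$ is chosen so that $\int_{-z_0}^{z_0}\pi(z)\,\ud z=1$. Then $Z\ge c\sqrt\lambda$. Apply Proposition \ref{P:Formula} with $\Phi(y)=e^{\ii\theta\cdot y}$, integrate each $z_j$ against $\pi$, and sum over all $S\subset\cJ$. The weights on the left-hand side add up to one. We obtain
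\begin{equation}\label{E:Product}
\E\,e^{\ii\theta\cdot F_\eps}=\E\Big[e^{\ii\theta\cdot F_\eps}\prod_{j\in\cJ}\Xi_j\Big]+o(1)\qquad\text{as }\eps\to0,
\end{equation}
where
\[
\Xi_j=1-G_j(0)+\int_{-z_0}^{z_0}\pi(z)\,M_j(z)\,G_j(z)\,e^{\ii\theta\cdot\Gamma_j(z)}\,\ud z .
\]

\medskip\noindent{\bf Step 2.} We bound one factor. On $E_j$ we have $G_j\equiv1$ by \eqref{E:G}. Hence the first two terms of $\Xi_j$ cancel, and the integrand extends holomorphically to the unit disc. By \eqref{E:GammaPrime} and $|\theta|\le\sqrt n\,\lambda^{-D}$, we have $\re\,(\theta\cdot\Gamma_j')\ge c_0/\lambda$ there. Since $\Gamma_j$ is real on the real axis, integration along a vertical segment gives
\[
\big|e^{\ii\theta\cdot\Gamma_j(z)}\big|\le e^{-c_0\im z/\lambda}\qquad\text{for }|z|<1,\ \im z\ge0 .
\]
Let $y_0=\min(z_0,c_0/(6K))$. We move the integral to the polygonal path $\gamma$ with vertices $-z_0$, $-z_0+\ii y_0$, $z_0+\ii y_0$, $z_0$. This yields
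\[
|\Xi_j|\le\int|M_j(z)|\,\sigma(\ud z)\quad\text{on }E_j,\qquad\text{where}\quad\sigma(\ud z)=|\pi(z)|\,e^{-c_0\im z/\lambda}\,\one_\gamma(z)\,|\ud z| .
\]
On $E_j^c$ we stay on the real axis. Since $M_j(0)=1$,
\[
|\Xi_j|\le\int|M_j(z)|\,\sigma'(\ud z),\qquad\text{where}\quad\sigma'(\ud z)=\delta_0(\ud z)+\pi(z)\one_{[-z_0,z_0]}(z)\,\ud z .
\]

Both measures are deterministic. For $z=x+\ii y$ on $\gamma$,
\[
|\pi(z)|\,e^{-c_0y/\lambda}\,e^{K|z|^2/\lambda}=Z^{-1}\exp\Big(\frac{-Kx^2+3Ky^2-c_0y}\lambda\Big)\le Z^{-1}\exp\Big(-\frac{Kx^2+c_0y/2}\lambda\Big).
\]
At each point of $\gamma$, either $|x|=z_0$ or $y=y_0$. Together with \eqref{E:z0}, this shows that
\begin{equation}\label{E:Sigma}
\int e^{K|z|^2/\lambda}\sigma(\ud z)\le C\lambda^{-1/2}e^{-c/\lambda},\qquad\int e^{K|z|^2/\lambda}\sigma'(\ud z)\le2e^{c_1/\lambda}.
\end{equation}

\medskip\noindent{\bf Step 3.} We multiply the factors. By Step 2,
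\[
\E\prod_{j\in\cJ}|\Xi_j|\le\sum_{I\subset\cJ}\int\E\Big[\prod_{j\in I}\one_{E_j^c}\prod_{j\in\cJ}|M_j(z_j)|\Big]\prod_{j\in I}\sigma'(\ud z_j)\prod_{j\notin I}\sigma(\ud z_j).
\]
The events $E_j$ are independent. By the Cauchy--Schwarz inequality, \eqref{E:Bad} and Lemma \ref{L:M}, the inner expectation is at most
\[
e^{-2c_1|I|/\lambda}\exp\Big(\frac K\lambda\sum_{j\in\cJ}|z_j|^2\Big).
\]
Using \eqref{E:Sigma}, we conclude that for small $\lambda$,
\begin{equation}\label{E:XiBd}
\E\prod_{j\in\cJ}|\Xi_j|\le\Big(2e^{-c_1/\lambda}+C\lambda^{-1/2}e^{-c/\lambda}\Big)^N\le\exp\big(-c\lambda^{-D-1}\big).
\end{equation}
The constants are uniform and do not depend on $\eps$. Letting $\eps\to0$ in \eqref{E:Product} proves \eqref{E:Decay}, because $\lambda^{-D-1}=\theta_i^{1+1/D}$.

Fourier inversion now gives an entire density with
\[
|p(y+\ii y')|\le C\int_{\R^n}\exp\big(|\theta||y'|-c|\theta|^{1+1/D}\big)\ud\theta\le C\exp\big(C|y'|^{D+1}\big).
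\]
This proves part (a).

\medskip\noindent{\bf Step 4.} For part (b), let $\widetilde F$ be a finite vector of the variables that generate $\mathcal G$. Let $g$ be a complex Lipschitz function with $|g|\le1$. The cells lie in $\cO$, so the deformations do not change the observables in $\widetilde F$. Apply Proposition \ref{P:Formula} to the vector $(F,\widetilde F)$ and the function $e^{\ii\theta\cdot y}g(\tilde y)$. This gives \eqref{E:Product} with the extra factor $g(\widetilde F_\eps)$ on both sides. By \eqref{E:XiBd},
\[
\big|\E\big[g(\widetilde F)e^{\ii\theta\cdot F}\big]\big|\le C\exp\big(-c|\theta|^{1+1/D}\big),
\]
with constants independent of $g$ and $\widetilde F$. Such variables $g(\widetilde F)$ approximate in $L^1$ every $\mathcal G$-measurable variable bounded by one. So the same bound holds for $\E\big|\E[e^{\ii\theta\cdot F}\mid\mathcal G]\big|$. By Fubini's theorem, almost surely
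\[
\int_{\R^n}\exp\big(\tfrac c2|\theta|^{1+1/D}\big)\,\big|\E[e^{\ii\theta\cdot F}\mid\mathcal G]\big|\,\ud\theta<\infty .
\]
Part (b) follows by Fourier inversion. \qed

\section{Strict positivity of densities}\label{S:Pos}

\subsection{The lower bound (Proof of Theorem \ref{T:Pos})}\label{SS:Pos}

As in \cite{BP,CH}, we show that an $n$-parameter family of translations carries $F$ to the target point. We keep the normalization of Section \ref{SS:Choice}.

\medskip\noindent{\bf Step 1.} There is a uniform constant $L\ge1$ such that, for all small $\eps$,
\begin{equation}\label{E:Tight}
\bbP(|F_\eps|\le L)\ge3/4 .
\end{equation}
To see this, cover the support of $|f|\,\nu\otimes\ud x$ by $O(\lambda_1^{-D})$ sets $\iota_j((-1,1)\times B_1)$, which belong to possibly overlapping cells of size $\lambda_1$. By \eqref{E:Bad} we can fix $\lambda_1$ so small that, with probability at least $3/4$, all the events $E_j$ hold. Let $\chi\in C_c^\infty(B_2)$ equal one on $B_1$. On $E_j$, Lemmas \ref{L:JP} and \ref{L:Local} give $\Norm{\chi\phi_j(t)}_{-1/2-\kappa}\le C$ for $|t|\le1$. A partition of unity then gives \eqref{E:Tight}.

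\medskip\noindent{\bf Step 2.} Let $\lambda$ be small and let $\cJ=\cJ_1\cup\dots\cup\cJ_n$. For $\mathbf z=(\mathbf z_1,\dots,\mathbf z_n)$ in the cube $\mathcal Z=[-z_0,z_0]^n$, put
\[
\Gamma(\mathbf z)=\sum_{i=1}^n\sum_{j\in\cJ_i}\Gamma_j(\mathbf z_i),\qquad M(\mathbf z)=\prod_{i=1}^n\prod_{j\in\cJ_i}M_j(\mathbf z_i).
\]
Let $\Omega_0$ be the event on which $|F_\eps|\le L$, all the $E_j$ with $j\in\cJ$ hold, and
\[
\inf_{\mathbf z\in\mathcal Z}M(\mathbf z)\ge\exp\big(-C_2\lambda^{-D-1}\big).
\]
By \eqref{E:Tight}, \eqref{E:Bad}, \eqref{E:logM} and Markov's inequality, there are uniform constants $C_2$ and $\lambda_0$ such that $\bbP(\Omega_0)\ge1/2$ for $\lambda\le\lambda_0$ and small $\eps$.

On $\Omega_0$, Lemma \ref{L:Choice} shows that $\Gamma$ has Lipschitz constant at most $C/\lambda$. Since $\Gamma_j(0)=0$, it also shows that on the face $\mathbf z_i=\pm z_0$,
\[
\pm\,\Gamma(\mathbf z)\cdot e_i\ge N\lambda^{D-1}z_0\Big(2c_0-n\cdot\frac{c_0}n\Big)\ge\frac{c_3}\lambda,\qquad c_3:=c_0c_2z_0 .
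\]
By the Poincar\'e--Miranda theorem, $\Gamma(\mathcal Z)$ contains the cube $[-c_3/\lambda,c_3/\lambda]^n$.

\medskip\noindent{\bf Step 3.} Given $y\in\R^n$, choose
\[
\lambda=\min\Big(\lambda_0,\frac{c_3}{|y|+L}\Big).
\]
On $\Omega_0$ there is then a point $\mathbf z\in\mathcal Z$ with $F_\eps+\Gamma(\mathbf z)=y$. By the Lipschitz bound, for $r\in(0,1)$ the set
\[
\{\mathbf z\in\mathcal Z:|F_\eps+\Gamma(\mathbf z)-y|\le r\}
\]
has volume at least $c(\lambda r)^n$.

Let $\Phi$ be a Lipschitz function with values in $[0,1]$, equal to one within distance $r$ of $y$ and to zero beyond distance $2r$. Apply Proposition \ref{P:Formula} with $S=\cJ$, and average over $\mathbf z\in\mathcal Z$. All the $G_j$ equal one on $\Omega_0$. Hence
\begin{align*}
\E\,\Phi(F_\eps)&\ge(2z_0)^{-n}\,\E\Big[\one_{\Omega_0}\int_{\mathcal Z}\Phi\big(F_\eps+\Gamma(\mathbf z)\big)M(\mathbf z)\,\ud\mathbf z\Big]-o(1)\\
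&\ge c(\lambda r)^n\exp\big(-C_2\lambda^{-D-1}\big)-o(1).
\end{align*}
Let $\eps\to0$, divide by $r^n$, and let $r\to0$. Since $p$ is continuous by Theorem \ref{T:Reg},
\[
p(y)\ge c\lambda^n\exp\big(-C_2\lambda^{-D-1}\big).
\]
As $\lambda^{-1}\le C(1+|y|)$, this proves \eqref{E:Lower}. \qed

\subsection{The \texorpdfstring{$\Phi^4_3$}{Phi43} measure (Proof of Theorem \ref{T:Measure})}\label{SS:Measure}

\begin{proof}[Proof of part (a)]
For $\mu=\mu_\ell$, apply Theorems \ref{T:Reg} and \ref{T:Pos} with $u_0$ of law $\mu_\ell$ and $\nu=\delta_1$. If $\mu$ is the limit of $\mu_{\ell_k}$, the characteristic functions converge pointwise and satisfy \eqref{E:Decay} with the same constants. By dominated convergence the densities converge locally uniformly on $\bbC^n$. So all three bounds pass to the limit.
\end{proof}

For part (b) we quote two results. The second is the finiteness of the Phragm\'en--Lindel\"of indicator.

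\begin{theorem}[Hairer and Steele \cite{HS}]\label{T:HS}
For every smooth function $g$ on $\T_\ell$ there is $c>0$ such that $\int\exp(c\InPrd{\phi,g}^4)\,\mu_\ell(\ud\phi)<\infty$.
\end{theorem}

\begin{theorem}[see {\cite[Lecture 8]{Lev}}]\label{T:PL}
Let $g\not\equiv0$ be an entire function of one variable with $|g(z)|\le C\exp(C|z|^\rho)$ for some $\rho>0$. Then $\limsup_{r\to+\infty}r^{-\rho}\log|g(r)|>-\infty$.
\end{theorem}

\begin{proof}[Proof of part (b)]
By Theorem \ref{T:HS} and H\"older's inequality, $\E\,e^{c|F|^4}<\infty$ for some $c>0$. By \eqref{E:Decay}, $p$ is bounded and Lipschitz on $\R^n$. So $p\ge p(y)/2$ on a ball about $y$ of radius $c\,p(y)\le1$. Consequently
\[
p(y)^{n+1}\le C\,\bbP(|F|\ge|y|-1)\le Ce^{-c|y|^4}.
\]
This is the upper bound on $p$, and the lower bound is in part (a).

The order of $p$ is at most $4$ by \eqref{E:Entire}. If it were smaller, Theorem \ref{T:PL} would apply to $z\mapsto p(ze)$ with some $\rho<4$. That would contradict the upper bound just proved.

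Finally, the moment bound and Young's inequality show that $g(z)=\E\,e^{\ii ze\cdot F}$ is entire with $|g(z)|\le C\exp(C|z|^{4/3})$. Also $g(0)=1$. Theorem \ref{T:PL} with $\rho=4/3$ shows that the upper limit in part (b) is greater than $-\infty$, and \eqref{E:Decay} shows that it is negative.
\end{proof}

\end{document}
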